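# Closed orbits and relative complete reducibility from the big cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate, Martin, Röhrle and Tange characterised the closed orbits of a reductive subgroup $H\subseteq G$ on $G^n$ by relative complete reducibility. We give a short proof, valid in every characteristic and for disconnected groups, that uses only textbook facts on algebraic groups and varieties. It assumes no geometric invariant theory, and in particular not the Hilbert–Mumford theorem. The main point is that, after a general two-sided translation, a curve in $H$ factors through the big cell $U^-TU$ with its pole entirely in $T$.

## 1. Introduction

Let $k$ be an algebraically closed field. Subgroups are closed, and reductive groups need not be connected. Let $G$ be a reductive group over $k$ and let $H$ be a reductive subgroup, acting on $G^n$ by simultaneous conjugation. Write $Y(H)$ for the set of cocharacters of $H$. For $\lambda\in Y(H)$, let $P_\lambda$ be the subgroup of those $g\in G$ for which
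$$c_\lambda(g)=\lim_{\epsilon\to0}\lambda(\epsilon)g\lambda(\epsilon)^{-1}$$
exists, and let $L_\lambda$ be the centraliser of $\lambda$ in $G$.

A subgroup $K\subseteq G$ is *relatively $G$-completely reducible with respect to $H$* if, for every $\lambda\in Y(H)$ with $K\subseteq P_\lambda$, there is $\mu\in Y(H)$ with $P_\mu=P_\lambda$ and $K\subseteq L_\mu$.

**Theorem** (Bate–Martin–Röhrle–Tange [3, Thm. 1.1]). *Let $x=(x_1,\dots,x_n)\in G^n$, and let $K$ be the algebraic subgroup generated by the $x_i$. Then $H\cdot x$ is closed in $G^n$ if and only if $K$ is relatively $G$-completely reducible with respect to $H$.*

### Previous proofs

The case $H=G$ is due to Richardson [13, Thm. 16.4]. It was recast in terms of Serre's complete reducibility in [2]. The proof of the general case in [3] adapts [4, Thm. 5.8] and rests on three results.

1. The Hilbert–Mumford theorem [9, Thm. 1.4]: if an orbit in an affine variety is not closed, then some limit along a cocharacter leaves it.
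2. A conjugacy theorem [4, Thm. 3.3]: a limit along $\lambda$ that stays in the orbit is conjugate to the original point under $R_u(P_\lambda\cap H)$. In [4], a characteristic zero case is credited to Kraft and Kuttler.
3. The conjugacy of Levi subgroups in disconnected groups [2, §6], and a comparison of the Levi subgroups of $H$ with those of $G$ [3, Lem. 3.3].

Most of the depth is in the first result, whose proof depends on the Cartan decomposition of loop groups. That decomposition comes from the work of Iwahori and Matsumoto [8] on adjoint groups, extended for use in invariant theory by Mumford [11] and Seshadri [14].

The simplest earlier proof of the decomposition in all characteristics that I know is by Alper, Halpern-Leistner and Heinloth [1, §2]. They construct an equivariant torsor on a punctured surface. They extend it over the puncture, using extension of vector bundles and the theorem that $\mathrm{GL}_m/H$ is affine. They then identify it by equivariant deformation theory. Another proof, in characteristic zero, uses the theory of spherical embeddings; see [10] and [7, §8].

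### What is new

The proof below assumes none of these results. It makes two simplifications.

- **A direct proof of the Cartan decomposition (§4).** It applies one elementary fact twice: a rational map from a smooth variety to a projective variety is defined in codimension one. No affine Bruhat decomposition, torsors, affineness of quotients, deformation theory or equivariant compactifications are needed. The decomposition is classical, but I have not seen this proof of it.
- **No conjugacy of Levi subgroups (§5, Step 3).** It is replaced by the identity $c_\mu\circ c_\lambda=c_\mu$, valid whenever $P_\mu=P_\lambda$.

The other ideas have known sources. Section 3 is the big cell argument of [4, Thm. 3.3], shortened so that it produces $\mu$ directly. Steps 1 and 2 of §5 follow Mumford and Kempf, in the two-sided form stated by Biaggi, Chang, Draisma and Rupniewski [5, §4]. General translates of curves appear in the work of Luna and Vust [10]. The one-sided use of completeness of $H/B$ is the classical proof of the Iwasawa decomposition.

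## 2. Setting

We use the following textbook facts.

**(F1)** For an algebraic group acting on a nonempty variety, every orbit is open in its closure, and some orbit is closed. Each orbit map is an open map onto the orbit [15, 2.3.3, 5.3.2].

**(F2)** Let $H$ be connected and reductive, with maximal torus $T$ and opposite Borel subgroups $B=TU$ and $B^-=U^-T$. Multiplication is an isomorphism from $U^-\times T\times U$ onto an open subset $\Omega$ of $H$, the *big cell*. The varieties $H/B$ and $B^-\backslash H$ are projective [6, 11.1, 14.14].

**(F3)** The centraliser of a torus in a reductive group is reductive [15, 7.6.4].

**(F4)** A rational map from a smooth irreducible variety to a projective variety is defined at some point of any given prime divisor. (Divide its homogeneous coordinates by one of least order along the divisor.)

**(F5)** Any two distinct points of an irreducible variety lie on an irreducible curve in it [12, §6].

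**Reduction to connected $H$.** We have $Y(H)=Y(H^0)$. The orbit $H\cdot x$ is a finite union of $H^0$-orbits, all translates of $H^0\cdot x$. By (F1), one of them is closed in $H\cdot x$, so all of them are. Hence $H\cdot x$ is closed if and only if $H^0\cdot x$ is closed. From now on we assume that $H$ is connected.

**Weights.** Embed $G$ in some $\mathrm{SL}_m$. Then $G^n$ is closed in the $H$-module $V=(\mathrm{Mat}_m)^n$. Given $\lambda\in Y(H)$, write $v=\sum_j v^{(j)}$ for $v\in V$, where $\lambda(\epsilon)$ acts on $v^{(j)}$ by $\epsilon^j$. We apply $c_\lambda$ to tuples entrywise.

A tuple $v\in G^n$ lies in $P_\lambda^n$ exactly when $v^{(j)}=0$ for all $j<0$, and then $c_\lambda(v)=v^{(0)}$. In particular, $P_\lambda\cap P_{-\lambda}=L_\lambda$.

The map $c_\lambda\colon P_\lambda\to L_\lambda$ is a homomorphism which is the identity on $L_\lambda$, and as usual
$$\ker c_\lambda=R_u(P_\lambda).\tag{1}$$
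Indeed, the kernel is unitriangular in a suitable basis, it is connected because $\lambda$ contracts it to $1$, and $L_\lambda$ is reductive by (F3).

**Restatement.** Since $P_\lambda$ and $L_\mu$ are closed subgroups, the condition on $K$ in the Theorem says:

> $(*)$ For every $\lambda\in Y(H)$ with $x\in P_\lambda^n$, there is $\mu\in Y(H)$ with $P_\mu=P_\lambda$ and $x\in L_\mu^n$.

If $(*)$ holds for $x$, then by conjugation it holds for every point of $H\cdot x$.

## 3. A closed orbit satisfies $(*)$

Suppose that $H\cdot x$ is closed and that $x\in P_\lambda^n$. Then $z=c_\lambda(x)$ lies in $H\cdot x$. Choose a maximal torus $T$ of $H$ containing the image of $\lambda$, and a system of positive roots pairing non-negatively with $\lambda$. Then $B\subseteq P_\lambda$ and $B^-\subseteq P_{-\lambda}$.

The set $BB^-=\Omega^{-1}$ is open in $H$, so by (F1) the set $BB^-\cdot z$ is an open neighbourhood of $z$ in $H\cdot x$. It therefore contains $\lambda(\epsilon)\cdot x$ for some $\epsilon\neq0$. Being $T$-stable, it contains $x$. Write $x=bb^-\cdot z$ with $b\in B$ and $b^-\in B^-$. Then
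$$b^{-1}\cdot x=b^-\cdot z\in P_\lambda^n\cap P_{-\lambda}^n=L_\lambda^n .$$
So $\mu=b\lambda b^{-1}\in Y(H)$ satisfies $P_\mu=P_\lambda$ and $x\in L_\mu^n$. $\qquad\blacksquare$

## 4. Moving a pole into the torus

Let $C$ be a smooth irreducible curve with function field $F$. Let $o\in C$ be a point, with local ring $\mathcal O$ and uniformiser $t$. Then $H(F)$ is the group of rational maps $C\dashrightarrow H$, and $H(\mathcal O)$ is the subgroup of maps defined at $o$. Fix $T$, $B$ and $B^-$ as in (F2).

**Lemma** (Cartan decomposition). *Let $g\in H(F)$. For all $(a,b)$ in a dense open subset of $H\times H$,*
$$agb\in U^-(\mathcal O)\,T(F)\,U(\mathcal O).\tag{2}$$
*Consequently $g=p\,\lambda(t)\,q$ for some $p,q\in H(\mathcal O)$ and $\lambda\in Y(T)$.*

For $\mathrm{GL}_2$, this is Gaussian elimination after an entry of least valuation has been moved to the top left corner.

*Proof.* Put $Z=H\times H\times C$, and let $D$ be the prime divisor $H\times H\times\{o\}$. The rational map $Z\dashrightarrow H$ given by $(a,b,s)\mapsto ag(s)b$ is dominant. By (F2), it is a product $u^-\tau u$ of rational maps from $Z$ to $U^-$, $T$ and $U$.

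We claim that $u^-$ is defined at some point of $D$. By (F4), the rational map
$$\varphi\colon Z\dashrightarrow H/B,\qquad \varphi(a,b,s)=ag(s)bB,$$
is defined at some point $(a,b,o)$. Since $\varphi(ha,b,s)=h\varphi(a,b,s)$ for $h\in H$, we can change $a$ so that $\varphi$ is still defined at $(a,b,o)$ and its value there lies in the open set $\Omega/B$. But $u^-$ is the composite of $\varphi$ with the projection $\Omega/B\to U^-$. This proves the claim.

Symmetrically, using $B^-\backslash H$ and changing $b$, we see that $u$ is defined at some point of $D$.

As $D$ is irreducible, $u^-$ and $u$ are both defined at $(a,b,o)$ for all $(a,b)$ in a dense open set. Fix a point $s_1\in C$ at which $g$ is defined, and impose the further dense open condition $ag(s_1)b\in\Omega$. The factorisation $u^-\tau u$ then restricts to the curve $\{(a,b)\}\times C$, which gives (2).

Finally, $T\cong\mathbb G_m^r$ and $F^\times=\mathcal O^\times t^{\mathbb Z}$. So every element of $T(F)$ lies in $T(\mathcal O)\lambda(t)$ for some $\lambda\in Y(T)$, and the last assertion follows from (2). $\qquad\blacksquare$

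## 5. An orbit satisfying $(*)$ is closed

Suppose that $x$ satisfies $(*)$. The boundary $\partial=\overline{H\cdot x}\setminus H\cdot x$ is $H$-stable, and it is closed by (F1). Hence any limit of a point of $\partial$ along a cocharacter of $H$ lies in $\partial$. Suppose, for a contradiction, that there is a point $y\in\partial$.

**Step 1: approach $y$ along a curve.** Let $\overline H$ be any projective closure of the affine variety $H$. Let $\Gamma\subseteq\overline H\times G^n$ be the closure of the graph of $h\mapsto h\cdot x$. Then $\Gamma$ is irreducible and the graph is open in it. The image of $\Gamma$ in $G^n$ is closed, so it contains $y$.

By (F5), join a point of $\Gamma$ above $y$ to a point of the graph by an irreducible curve in $\Gamma$. Let $C$ be its normalisation. We obtain a point $o\in C$ and a rational map $g\colon C\dashrightarrow H$ such that $g\cdot x$ is defined at $o$, with value $y$.

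**Step 2: compare weights.** Write $g=p\,\lambda(t)\,q$ as in the Lemma. The rational maps
$$\xi=q\cdot x,\qquad \eta=p^{-1}\cdot(g\cdot x)$$
are defined at $o$. Their values there are $x'=q(o)\cdot x\in H\cdot x$ and $y'=p(o)^{-1}\cdot y\in\partial$.

We have $\eta=\lambda(t)\cdot\xi$, that is, $\eta^{(j)}=t^j\xi^{(j)}$ for all $j$. Evaluating at $o$ gives
$$x'^{(j)}=0\ \ (j<0),\qquad y'^{(j)}=0\ \ (j>0),\qquad x'^{(0)}=y'^{(0)}.$$
Thus $x'\in P_\lambda^n$, $y'\in P_{-\lambda}^n$, and
$$c_\lambda(x')=c_{-\lambda}(y')\in\partial .$$

**Step 3: return to $x'$.** By $(*)$ for $x'$, there is $\mu\in Y(H)$ with $P_\mu=P_\lambda$ and $x'\in L_\mu^n$. The tuples $x'$ and $c_\lambda(x')$ agree entrywise modulo $\ker c_\lambda$. By (1), this kernel is $R_u(P_\lambda)=R_u(P_\mu)=\ker c_\mu$. Therefore
$$x'=c_\mu(x')=c_\mu\bigl(c_\lambda(x')\bigr)\in\partial .$$
This contradicts $x'\in H\cdot x$. So $\partial$ is empty, and the Theorem is proved. $\qquad\blacksquare$

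## 6. Two variants

The same proof gives the closed orbit criteria stated at the end of Theorems 3.5(iii) and 3.10(iii) of [3].

**Arbitrary subgroups.** Let $K$ be any subgroup of $G\subseteq\mathrm{GL}_m$, and let $x\in K^n$ generate the associative algebra spanned by $K$. Each $P_\lambda$ and each $L_\lambda$ is the intersection of $G$ with a subalgebra of $\mathrm{Mat}_m$. It therefore contains $K$ exactly when it contains the entries of $x$. So $K$ is relatively $G$-completely reducible with respect to $H$ if and only if $x$ satisfies $(*)$, that is, if and only if $H\cdot x$ is closed.

**Lie algebras.** For $x\in(\operatorname{Lie}G)^n$, replace both $G^n$ and $V$ by $(\operatorname{Lie}G)^n$. Replace $P_\lambda^n$ and $L_\lambda^n$ by $(\operatorname{Lie}P_\lambda)^n$ and $(\operatorname{Lie}L_\lambda)^n$. The kernel in (1) becomes $\operatorname{Lie}R_u(P_\lambda)$, which again depends only on $P_\lambda$. Sections 3 and 5 then apply unchanged.
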